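\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\sqrt{-1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Flexibility and rigidity of triangulations of the plane]{Flexibility and rigidity of geodesic triangulations of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that geodesic triangulations of the plane are in general not rigid under Luo's discrete conformal change, which settles a problem stated by Wu, Gu and Sun. A single discrete conformal class, with vertex degrees at most $9$, contains uncountably many non-similar triangulations of the plane and a triangulation of every star-shaped domain. In contrast, we prove that doubly periodic triangulations are rigid with no condition on the angles, and that every flat metric in such a class has a conformal factor which is linear up to a periodic function. This proves conjectures of Luo and of Wu, Gu and Sun on the hexagonal triangulation. The main tools are an extension theorem for finite triangulations and a nonlinear discrete Liouville theorem.
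\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An injective entire function is affine. So the plane has no conformal self-maps other than similarities, and it is not conformally equivalent to any of its proper subdomains. This paper is about what remains of these facts when the plane is replaced by an arbitrary triangulation with straight edges.

Let $T=(V,E,F)$ be a simplicial triangulation of an oriented open disk, with underlying space $|T|$. A \emph{geodesic embedding} of $T$ is an orientation-preserving embedding $\phi:|T|\to\C$ that is affine on each triangle. We also call $\phi$ a \emph{geodesic triangulation} of the domain $\phi(|T|)$. A \emph{PL metric} is a function $l\in\R^E_{>0}$ that satisfies the strict triangle inequalities on each face. It is \emph{flat} if the angles at each vertex add up to $2\pi$. The edge lengths of a geodesic embedding $\phi$ form a flat PL metric $l(\phi)$.

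\begin{definition}[Luo \cite{Luo}]
For $u\in\R^V$, put $(u*l)_{ij}=e^{(u_i+u_j)/2}\,l_{ij}$. A PL metric of the form $u*l$ is \emph{discretely conformal} to $l$, with \emph{conformal factor} $u$. Two geodesic embeddings are discretely conformal if their PL metrics are.
\end{definition}

The basic uniqueness question goes back to \cite{Luo}, and is stated as the main problem by Wu--Gu--Sun \cite[Section 1.2]{WGS}.

\begin{problem}\label{problem}
If two geodesic triangulations of $\C$ are discretely conformal, do their metrics differ by a constant factor?
\end{problem}

The answer is yes under several hypotheses on the angles. Wu \cite{Wu} proved this when both metrics are uniformly acute. Dai--Wu \cite{DW} proved it when both are uniformly nondegenerate and Delaunay, one of them uniformly so. Luo--Luo--Rao \cite{LLR} proved it for any two Delaunay triangulations. Our first result is that the general answer is no. Even the distinction between the plane and the disk is lost.

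\begin{theorem}\label{main}
There are a triangulation $T$ with all vertex degrees at most $9$, and a discrete conformal class of PL metrics on $T$, such that the class contains
\begin{enumerate}[label=(\alph*)]
\item uncountably many geodesic triangulations of $\C$, no two of which have proportional metrics, and
\item a geodesic triangulation of every star-shaped domain in $\C$.
\end{enumerate}
\end{theorem}

Refining the mesh does not restore conformality.

\begin{theorem}\label{approx}
Suppose $f$ is an orientation-preserving homeomorphism of $\C$ that maps each ray from $0$ onto a ray from $0$. Then there are pairs $(\phi_N,\psi_N)$ of discretely conformal geodesic triangulations of $\C$ such that $\psi_N\circ\phi_N^{-1}\to f$ locally uniformly. Moreover, the largest diameter of a triangle of $\phi_N$ or $\psi_N$ meeting a given compact set tends to $0$.
\end{theorem}

For example, $f$ can be the stretch $(x,y)\mapsto(2x,y)$.

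In the opposite direction, periodicity of one triangulation forces rigidity, with no hypothesis on the angles of the other.

\begin{theorem}\label{periodic}
Suppose $\phi$ is a geodesic triangulation of $\C$ that is invariant under a rank two lattice $\Lambda$ of translations, and $u*l(\phi)$ is a flat PL metric. Then
\begin{enumerate}[label=(\alph*)]
\item $u_i$ is the sum of a real-linear function of $\phi(i)$ and a $\Lambda$-periodic function, and
\item if $u*l(\phi)$ is the metric of a geodesic embedding, then $u$ is constant.
\end{enumerate}
\end{theorem}

For the regular hexagonal triangulation, $\Lambda$ can be taken transitive on the vertices. A complete flat metric on $|T|$ is isometric to $\C$. So we obtain the following.

\begin{cor}\label{hex}
A flat PL metric that is discretely conformal to the regular hexagonal triangulation has an affine conformal factor. If the metric is complete, the factor is constant.
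\end{cor}

The first assertion is Conjecture 1 of \cite{WGS}. The second is a conjecture of Luo, recorded in \cite{WGS}. It was proved there for uniformly acute metrics, and by Dai--Ge--Ma \cite{DGM} and Luo--Sun--Wu \cite{LSW} for Delaunay metrics. Those proofs use a maximum principle, which fails without the Delaunay condition.

\subsection{Other Related Works}
On a closed surface, Bobenko--Pinkall--Springborn \cite{BPS} proved that a PL metric is determined up to scaling by its discrete conformal class and its curvature, with no condition on the angles. For circle packings filling the plane, rigidity holds for every triangulation, by Rodin--Sullivan \cite{RS} in the hexagonal case and Schramm \cite{Sch} in general; see also He \cite{He}. Theorem \ref{main} shows that neither result carries over to Problem \ref{problem}. It does not affect the notion of discrete conformality of Gu--Luo--Sun--Wu \cite{GLSW}, in which edges are flipped to keep the triangulation Delaunay. For that theory on noncompact surfaces, see \cite{LLR,LLRZ,Zhao}.

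The first assertion of Corollary \ref{hex} is the counterpart of Doyle's conjecture on hexagonal circle packings, for which we refer to Hua--Zhou \cite{HZ}. From \cite{WGS} and \cite{HZ} we take the idea of comparing a metric with its own translate. The zigzags in Section \ref{collars} absorb excess length, in the spirit of Nash's construction of $C^1$ isometric embeddings \cite{Nash}.

\subsection{Notations and Conventions}
A \emph{disk} is a finite simplicial triangulation of an oriented closed disk. Maps from a complex to $\C$ are always affine on each triangle. Such a map is \emph{positive} if every triangle has a nondegenerate, positively oriented image. We use the standard fact that a positive map of a disk is an embedding if it is injective on the boundary. Indeed, the map is open at interior points, and the number of preimages of a generic point is the winding number of the boundary.

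A \emph{conformal family} is a list of positive maps $\phi_1,\dots,\phi_m$ of one complex such that $l(\phi_k)=u^k*l(\phi_1)$ for some $u^k$. The factor $u^k$ is unique, since this is so on a single triangle. In particular $u^1=0$.

The angle at $i$ of $\triangle ijk$ in the metric $l$ is $\theta^i_{jk}(l)$. The function $\arg$ takes values in $(-\pi,\pi]$. For a positive function $\rho$ on the unit circle, we write
$$
S(\rho)=\{r\zeta:\ |\zeta|=1,\ 0\le r\le\rho(\zeta)\}.
$$

\subsection{Organization of the Paper}
Section 2 states the two main tools, Proposition \ref{extension} and Theorem \ref{liouville}. Section 3 deduces Theorems \ref{main}, \ref{approx} and \ref{periodic} from them. The tools are proved in Sections 4 and 5, and one computation is left to the Appendix.

\section{Preparations for the Proofs}

\subsection{Fans and Inversion}
A \emph{fan} with \emph{center} $o$ and \emph{rim} $j_0,\dots,j_n$ consists of the triangles $\triangle oj_sj_{s+1}$. We allow $j_n=j_0$.

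\begin{lemma}\label{inversion}
Suppose $\phi_1,\dots,\phi_m$ are positive maps of a fan, and $u_o^1=0,u_o^2,\dots,u_o^m$ are real numbers. Put
\begin{equation}\label{w}
w^k_s=e^{u_o^k}\Big/\,\overline{\phi_k(j_s)-\phi_k(o)}.
\end{equation}
Then the maps form a conformal family with factors $u_o^k$ at $o$ if and only if $|w^k_{s+1}-w^k_s|$ is independent of $k$ for every $s$.
\end{lemma}

\begin{proof}
Write $l^k=l(\phi_k)$. The equation $l^k=u^k*l^1$ on the edge $oj_s$ determines $u^k_{j_s}$. With these values,
$$
|w^k_{s+1}-w^k_s|=\frac{e^{u^k_o}\,l^k_{j_sj_{s+1}}}{l^k_{oj_s}l^k_{oj_{s+1}}}
=\frac{l^k_{j_sj_{s+1}}}{(u^k*l^1)_{j_sj_{s+1}}}\,|w^1_{s+1}-w^1_s|.\qedhere
$$
\end{proof}

We call $w^k_0,\dots,w^k_n$ the \emph{inverted rim}. Its side lengths are the horocyclic lengths in the hyperbolic interpretation of \cite{BPS}. Note that $w^k_s$ is a positive multiple of $\phi_k(j_s)-\phi_k(o)$.

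\subsection{Extension of Starlike Embeddings}
A positive map $\phi$ of a disk is \emph{starlike} if its boundary vertices $i_1,\dots,i_n,i_{n+1}=i_1$, listed in positive order, satisfy $\phi(i_s)\ne0$ and
$$
\arg\frac{\phi(i_{s+1})}{\phi(i_s)}\in(0,\pi),\qquad
\sum_{s=1}^n\arg\frac{\phi(i_{s+1})}{\phi(i_s)}=2\pi .
$$
Such a map is an embedding, and its image is $S(\rho_\phi)$ for a positive continuous function $\rho_\phi$. The \emph{sector} of a boundary edge $ij$ is the open convex cone spanned by $\phi(i)$ and $\phi(j)$.

The next result says that the members of a conformal family can be enlarged independently of one another. It is proved in Section \ref{collars}.

\begin{prop}\label{extension}
Suppose $\phi_1,\dots,\phi_m$ is a conformal family of starlike embeddings of a disk $T_0$, and $g_k,G_k$ are continuous functions on the unit circle with $\max(g_k,\rho_{\phi_k})<G_k$. Then $T_0$ lies in the interior of a disk $T_1$, and the family extends to a conformal family of starlike embeddings $\psi_1,\dots,\psi_m$ of $T_1$, such that the following hold.
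\begin{enumerate}[label=(\alph*)]
\item $g_k<\rho_{\psi_k}<G_k$ for all $k$.
\item Each boundary vertex of $T_0$ gains four edges. Each new vertex has degree at most $9$, and at most $4$ if it is on the boundary of $T_1$.
\item For each boundary edge $e$ of $T_0$ and each endpoint $i$ of $e$, there is a simple edge path from $i$ whose other vertices are new and whose last edge is on the boundary of $T_1$. Apart from $i$, each $\psi_k$ maps this path into the sector of $e$ under $\phi_k$.
\end{enumerate}
\end{prop}

\subsection{Flat Metrics in a Periodic Class}\label{flat}
In this subsection $l=l(\phi)$, where $\phi$ is as in Theorem \ref{periodic}. The following estimate is known \cite{WGS,LSW}. Inversion gives a short proof.

\begin{lemma}\label{ratio}
There is a constant $\lambda=\lambda(l)$ with the following property. If $u*l$ is a flat PL metric, then the ratio of any two sides of any of its triangles is at most $\lambda$. Consequently $|u_i-u_j|$ is bounded over all $ij\in E$.
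\end{lemma}

\begin{proof}
Lay out the star of $i$ under $u*l$ in the plane, with $i$ at $0$ and its neighbors at $z_1,\dots,z_d$. Put $w_s=e^{u_i}/\bar z_s$. By Lemma \ref{inversion}, the side lengths of the closed polygon $w_1\dots w_d$ depend only on $l$. The polygon winds around $0$, so each $|w_s|$ is at most its perimeter. By periodicity,
$$
\frac{|z_{s\pm1}|}{|z_s-z_{s\pm1}|}=\frac{|w_s|}{|w_s-w_{s\pm1}|}
$$
is therefore bounded in terms of $l$. Every ordered pair of sides of a triangle arises in this way. The last assertion follows from $e^{(u_i-u_j)/2}=\frac{(u*l)_{ik}}{(u*l)_{jk}}\cdot\frac{l_{jk}}{l_{ik}}$ for $\triangle ijk\in F$.
\end{proof}

Let $\triangle$ be a Euclidean triangle with angles $\theta_1,\theta_2,\theta_3$. Let $\triangle'$, with angles $\theta_1',\theta_2',\theta_3'$, be obtained from it by a conformal factor $v\in\R^3$. The \emph{energy} of the pair is
\begin{equation}\label{energy}
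\mathcal E=\sum_{i=1}^3v_i(\theta_i-\theta_i').
\end{equation}
The next lemma is a quantitative form of the convexity used in \cite{Rivin,Luo,BPS}. Its proof is in the Appendix.

\begin{lemma}\label{positive}
If $\vartheta,\vartheta'$ are the smallest angles of $\triangle,\triangle'$, then
$$
\mathcal E\ge\tfrac12(\vartheta+\vartheta')\max_i|\theta_i'-\theta_i|^2 .
$$
\end{lemma}

\subsection{A Nonlinear Discrete Liouville Theorem}
Given flat PL metrics $L,L'$ on $T$, a \emph{rotation function} from $L$ to $L'$ is a function $h\in\R^E$ such that
\begin{equation}\label{rotation}
h_{ik}-h_{ij}=\theta^i_{jk}(L')-\theta^i_{jk}(L)
\end{equation}
for every positively oriented $\triangle ijk$.

Such a function always exists. Consider the \emph{medial graph}, which joins the midpoints of any two edges of a common triangle. It divides $|T|$ into one cell for each triangle and one for each vertex. The increments (\ref{rotation}) add up to $\pi-\pi$ or $2\pi-2\pi$ around each cell, and $|T|$ is simply connected.

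If $L'=v*L$, then $v+\I h$ plays the role of $\log f'$ for a conformal map $f$.

\begin{theorem}\label{liouville}
Let $l$ be as in Section \ref{flat}. Suppose $L=u*l$ and $L'=v*L$ are flat PL metrics. If $v$ and a rotation function from $L$ to $L'$ are both bounded, then $v$ is constant.
\end{theorem}

We prove this in Section \ref{thin}.

\section{Proofs of the Main Theorems}

Suppose that each disk in a sequence lies in the interior of the next. Then their union is a locally finite triangulation of an open disk, and compatible embeddings of the disks define a geodesic embedding of the union. Two such embeddings are discretely conformal if their restrictions to each disk are, because conformal factors are unique.

\subsection{Proof of Theorem \ref{main}}
Choose positive continuous functions $g_1,g_2,\dots$ on the unit circle as follows. The terms with odd index run through a countable uniformly dense set of such functions, and each member of the set occurs infinitely often. For even $n$, let $g_n$ be the constant $3M_n$, where
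$$
M_n=\max\{1,|g_1|_\infty,\dots,|g_{n-1}|_\infty\}.
$$
Put $p_n=1+1/n$.

For each binary word $\sigma$ of length $n-1$ we construct a starlike embedding $\phi_\sigma$ of a disk $T_n$, so that these $2^{n-1}$ maps form a conformal family. Write $\rho_\sigma=\rho_{\phi_\sigma}$. The disk $T_1$ is one triangle, embedded as an equilateral triangle inscribed in the unit circle. Given the family on $T_n$, list each member twice and apply Proposition \ref{extension}. We get a disk $T_{n+1}$ and extensions $\phi_{\sigma0},\phi_{\sigma1}$ of each $\phi_\sigma$ with
\begin{equation}\label{children}
\rho_{\sigma0}<\frac{p_n}{p_{n+1}}\rho_\sigma,\qquad
g_n<\rho_{\sigma1}<\frac{p_n}{p_{n+1}}\max(g_n,\rho_\sigma).
\end{equation}
Let $T=\bigcup T_n$. Its degrees are at most $9$ by Proposition \ref{extension} (b). Each infinite word $\sigma=\sigma_1\sigma_2\cdots$ gives a geodesic embedding $\phi_\sigma$ of $T$, and all of these lie in one discrete conformal class. For a given $\sigma$, write $\phi_\sigma(|T_n|)=S(\rho_n)$.

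(a) Consider the uncountably many words that vanish at all odd places and contain infinitely many $1$'s. Since $g_n\to\infty$ along the even integers, the corresponding $\phi_\sigma$ are onto $\C$. By (\ref{children}) and induction, $p_n\rho_n\le2M_n$. If two of these words first differ at place $n$, then $\rho_{n+1}<2M_n$ for one of them and $\rho_{n+1}>3M_n$ for the other. So the two embeddings are different.

They agree on $T_1$. If their metrics were proportional, the metrics would be equal. Passing from triangle to adjacent triangle, we would find that the embeddings agree everywhere, a contradiction.

(b) After a similarity, we may assume that the domain $\Omega$ is star-shaped about $0$ and contains $\{|z|\le2\}$. Set $\sigma_n=1$ if $S(p_ng_n)\subseteq\Omega$, and $\sigma_n=0$ otherwise. By (\ref{children}) and induction, $S(p_n\rho_n)\subseteq\Omega$ for all $n$. Hence $\phi_\sigma(|T|)\subseteq\Omega$.

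Conversely, let $z\in\Omega$. For small $\epsilon>0$, the closed $\epsilon$-neighborhood of the segment $[0,z]$ lies in $\Omega$, and it equals $S(g^*)$ for a continuous $g^*$. Our dense set contains a function $g<g^*$ with $z\in S(g)$. For some large $n$ we have $g_n=g$ and $p_ng\le g^*$. Then $\sigma_n=1$, and $z\in S(\rho_{n+1})$. So $\phi_\sigma(|T|)=\Omega$. \qed

\subsection{Proof of Theorem \ref{approx}}
For $r>0$ write $f(\{|z|\le r\})=S(F_r)$. The functions $F_r$ are continuous and increase strictly with $r$. Fix $N\ge3$, and divide $\C$ into equal closed sectors $\Sigma_1,\dots,\Sigma_N$ at $0$.

For large $M$, mark the point of modulus $M$ on each ray bounding a sector. On the bisector of each sector, mark the point of modulus greater than $M$ whose distance from the two adjacent marked points is $2M$. This gives a closed polygon with $2N$ sides of length $2M$. Do the same for the sectors $f(\Sigma_s)$. By Lemma \ref{inversion}, the two polygons are the inverted rims of discretely conformal starlike embeddings $\phi,\psi$ of a fan $T_0$, with the center mapped to $0$. For $M$ large, $\rho_\phi<1/N$ and $\rho_\psi<F_{1/N}$.

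By Proposition \ref{extension}, we can extend $\phi,\psi$ successively to disks $T_n$ on which
$$
n/N<\rho_\phi<(n+1)/N,\qquad F_{n/N}<\rho_\psi<F_{(n+1)/N}.
$$
In the limit we obtain discretely conformal geodesic triangulations $\phi_N,\psi_N$ of $\C$.

Start with the edge of $T_0$ along the bisector of $\Sigma_s$, and apply part (c) of the proposition repeatedly. We get an infinite simple edge path from the center. Apart from its initial point, it is mapped by $\phi_N$ into the interior of $\Sigma_s$, and by $\psi_N$ into the interior of $f(\Sigma_s)$. Every triangle lies between two consecutive paths of this kind. So for every triangle there are $n\ge0$ and $s$ such that $\phi_N$ maps it into
$$
B=\{z\in\Sigma_s\cup\Sigma_{s+1}:\ n/N\le|z|\le(n+2)/N\}
$$
and $\psi_N$ maps it into $f(B)$. As $N\to\infty$, the diameters of $B$ and $f(B)$ tend to $0$, uniformly over those $B$ that meet a given compact set. The theorem follows. \qed

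\subsection{Proof of Theorem \ref{periodic}}
Write $l=l(\phi)$ and $L=u*l$, and write the action of $\tau\in\Lambda$ on $T$ additively.

(a) Fix $\tau\in\Lambda$. The metric $L'_e=L_{e+\tau}$ is flat, and $L'=v*L$ with $v_i=u_{i+\tau}-u_i$. By periodicity, the combinatorial distance from $i$ to $i+\tau$ is bounded. So $v$ is bounded, by Lemma \ref{ratio}.

Let $H$ be a rotation function from $l$ to $L$. Since $l$ is periodic, $h_e=H_{e+\tau}-H_e$ is a rotation function from $L$ to $L'$. The increments of $H$ along the medial graph are less than $\pi$ in absolute value, so $h$ is bounded too.

By Theorem \ref{liouville}, $v$ equals a constant $c(\tau)$. The map $c:\Lambda\to\R$ is additive, so it extends to a real-linear function on $\C$. Then $u_i-c(\phi(i))$ is periodic.

(b) Let $L=l(\psi)$. By (a), $\psi(x+\tau)=g_\tau(\psi(x))$ for an orientation-preserving similarity $g_\tau$ of ratio $e^{c(\tau)}$, and $\tau\mapsto g_\tau$ is a homomorphism.

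Suppose $c\ne0$. Then some $g_\tau$ has a unique fixed point, which all the others fix as well. So we may assume $g_\tau(z)=a_\tau z$. The group $\C^*\cong\R\times S^1$ has no discrete subgroup isomorphic to $\mathbb Z^2$. Hence there are $\tau\neq0$ with $a_\tau$ arbitrarily close to $1$. For such $\tau$, the images of a fixed triangle and of its translate overlap, a contradiction.

So $u$ is periodic. Add the energies (\ref{energy}) of the pair $l,L$ over representatives of $F/\Lambda$. The sum is $\sum_{i\in V/\Lambda}u_i(2\pi-2\pi)=0$. By Lemma \ref{positive}, $l$ and $L$ have the same angles, so $u$ is constant. \qed

\section{Collars and the Proof of Proposition \ref{extension}}\label{collars}

We enlarge a disk by attaching a triangle to each boundary edge and then a fan at each boundary vertex. By Lemma \ref{inversion}, the fans form a conformal family as soon as their inverted rims have matching side lengths. We first construct inverted rims of any large prescribed length. Then we show how to avoid centers of high degree.

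\subsection{Balanced Paths}
Suppose the center of a fan is mapped to $p\ne0$ and has conformal factor $u$. Rotate the plane so that $p>0$, and use the coordinate $w=e^u/\,\overline{z-p}$ of (\ref{w}). Put $b=e^u/p$. For $w\in\C\setminus(-\infty,0]$, the arguments of $z$ about $p$ and about $0$ are
$$
\beta(w)=\arg w,\qquad \alpha(w)=\arg w-\arg(w+b).
$$
Along a rim, $\beta$ has to increase for the map to be positive, and $\alpha$ has to increase for it to be starlike.

A directed segment in $\C\setminus(-\infty,0]$ is \emph{good} if $\alpha$ and $\beta$ have positive derivatives along it, endpoints included. This is an open condition on the endpoints. It is preserved by complex conjugation combined with reversal. In the direction $e^{\I\omega}$, the derivatives of $\beta$ and $\alpha$ have the signs of $\sin(\omega-\beta)$ and $\sin(\omega-\beta-\arg(w+b))$. Since $\arg(w+b)$ lies between $0$ and $\beta$, a segment is good if
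\begin{equation}\label{good}
\omega-\beta\in(0,\pi)\quad\text{and}\quad\omega-2\beta\in(0,\pi)
\end{equation}
at all of its points.

Two points $w,w'\neq0$ are \emph{balanced} if
$$
\re(\bar ww')<\min(|w|^2,|w'|^2).
$$
This holds if the angle between them is at least $\pi/2$. It also holds if $|w|=|w'|$ and $w\ne w'$. A polygonal path $\gamma:[0,L]\to\C$, parametrized by arc length, is \emph{balanced} if
\begin{enumerate}[label=(\roman*)]
\item its sides are good,
\item $\gamma(t)$ and $\gamma(L-t)$ are balanced for $0\le t<L/2$, and
\item two non-collinear sides meet at $\gamma(L/2)$.
\end{enumerate}

The first lemma gives long paths that stay close to a chosen point on the ray beyond $p$.

\begin{lemma}\label{far}
Let $U$ be a sufficiently small round open disk centered at $a>0$, and let $B\in U$ with $\im B>0$. Then for every large $L$ there is a balanced path in $U$ of length $L$ from $\bar B$ to $B$.
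\end{lemma}

\begin{proof}
Take the radius $d<a$ of $U$ so small that
$$
x|w+b|^2>(x+b)|w|^2\qquad\text{for all }w\in U\text{ and }x\in U\cap\R.
$$
This is possible because the inequality holds for $x=w=a$. Consider the segment from $x\in U\cap\R$ to a point $w^*\in U$ with $\im w^*>0$, parametrized by $[0,1]$. Along it, the derivatives of $\arg w$ and $\arg(w+b)$ are $x\im w^*/|w|^2$ and $(x+b)\im w^*/|w+b|^2$. So every such segment is good.

Let $L>4d$ and choose an integer $N>L/d$. For $t\in[0,d/2]$, consider the path $a,v_1,\dots,v_N,B$, where
$$
v_s=\begin{cases}a+t+\I\,\eta_s,&s\text{ odd},\\ a+\I\,\eta_s,&s\text{ even},\end{cases}
\qquad 0<\eta_1<\dots<\eta_N<d/2 .
$$
Choose $\eta_N,\eta_{N-1},\dots,\eta_1$ in this order, each so small that the side starting at $v_s$ is good for all $t$. This can be done because for $\eta_s=0$ these sides form a compact family of good segments. The first side is good as well.

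The length of the path is continuous in $t$. It is less than $2d$ for $t=0$, and at least $Nd/2$ for $t=d/2$. So it equals $L/2$ for some $t>0$. Joining this path to its mirror image in the real axis gives a balanced path.
\end{proof}

The second lemma gives long paths that, in the $z$-plane, stay close to the two outer edges of the fan.

\begin{lemma}\label{near}
Suppose $\im A<0<\im B$ and $\pi/2<\arg B-\arg A<3\pi/2$. Let $\mathcal U$ be a neighborhood of $\{tA,tB:1\le t\le\infty\}$ in the Riemann sphere. Then for every large $L$ there is a balanced path in $\mathcal U$ of length $L$ from $A$ to $B$.
\end{lemma}

\begin{proof}
Choose $\beta_-$ and $\beta_+=\beta_-+\pi/2$ such that
$$
\max(\arg A,-\pi/2)<\beta_-<0<\beta_+<\min(\arg B,\pi/2).
$$
For large $R$ put $P_\pm=Re^{\I\beta_\pm}$. The middle part of the path runs from $P_-$ to $P_+$. It is inscribed in the circle $|w|=R$ and has a fixed even number of equal sides. If this number is large, then $\omega-\beta$ is close to $\pi/2$, and the sides are good by (\ref{good}).

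Next we join $A$ to $P_-$. Put $\eta=(\pi+\arg A)/2\in(0,\pi/2)$. In the region $\arg A\le\beta<0$, a segment along which $0<\omega-\beta<\eta$ satisfies (\ref{good}), and $|w|$ increases along it. Choose directions
$$
\arg A<\omega_1<\dots<\omega_r<\beta_-
$$
such that all gaps in this chain are less than $\eta/4$ and $\omega_1$ is very close to $\arg A$. Starting at $A$, follow a long segment in each of these directions in turn, and continue the last one indefinitely. This gives a path $\Gamma$ in $\mathcal U$ with good sides, which we parametrize by arc length. Fix $s_0$ such that $\arg\Gamma(s_0)>\beta_--\eta/4$ and $\{|w|\ge|\Gamma(s_0)|\}\subseteq\mathcal U$.

For $s\in[s_0,R/2]$, follow $\Gamma$ up to $\Gamma(s)$ and then go straight to $P_-$. For $R$ large we have $|\Gamma(s)|\le2R/3$, so the direction of the last side lies in $(\beta_-,\beta_-+\eta/2)$. Hence this side is good and lies in $\mathcal U$. The length $s+|P_--\Gamma(s)|$ is continuous in $s$. It equals $R+O(1)$ for $s=s_0$, and
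$$
\Big(\tfrac12+\big|e^{\I\beta_-}-\tfrac12e^{\I\omega_r}\big|\Big)R+O(1)
$$
for $s=R/2$. The last coefficient of $R$ exceeds $1$. So for any small fixed $c>0$ and all large $R$, we can make the length exactly $(1+c)R$.

Join $P_+$ to $B$ in the same way, with the same $c$. The total length is a fixed multiple of $R$, so it takes every large value. Two points at equal distances from the ends either lie on the two outer parts, where their arguments differ by an amount in $[\pi/2,3\pi/2)$, or lie on the middle part and have equal moduli. The midpoint is a corner of the middle part. So the path is balanced.
\end{proof}

\subsection{Reducing the Degree of the Center}
Consider a fan with center $o_0$ and rim $j_0,\dots,j_{2n}$. Its \emph{splitting} is the following disk with the same boundary. It has new vertices $o_1,\dots,o_{n-1}$. For $0\le s\le n-2$, it contains the fan with center $o_s$ and rim
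$$
j_s,\ j_{s+1},\ o_{s+1},\ j_{2n-s-1},\ j_{2n-s}.
$$
Finally, it contains the fan with center $o_{n-1}$ and rim $j_{n-1},j_n,j_{n+1}$. In the splitting, $o_0$ has degree at most $5$, the other $o_s$ have degree at most $6$, and the rim vertices have degree at most $4$. The degrees of $j_0$ and $j_{2n}$ are unchanged.

\begin{lemma}\label{split}
Suppose a conformal family on this fan satisfies, for every $k$,
\begin{enumerate}[label=(\roman*)]
\item $w^k_s$ and $w^k_{2n-s}$ are balanced for $1\le s\le n-1$, and
\item $w^k_{n-1},w^k_n,w^k_{n+1}$ are not collinear.
\end{enumerate}
Then there is a conformal family on the splitting that has the same positions and conformal factors at $o_0,j_0,j_{2n}$, and in which the other rim vertices are moved arbitrarily little.
\end{lemma}

\begin{proof}
We use induction on $n$. There is nothing to prove for $n=1$. Let $n\ge2$, fix $k$, and write $A=w^k_1$ and $B=w^k_{2n-1}$. For $\nu=-\I(B-A)$, condition (i) gives
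$$
\im(\bar A\nu)=|A|^2-\re(\bar AB)>0,\qquad \im(\bar\nu B)=|B|^2-\re(\bar AB)>0 .
$$
Take a large $R$, the same for all $k$. Let $X^k=(A+B)/2+t\nu$, where $t>0$ is chosen so that $X^k$ is at distance $R$ from $A$ and $B$. Map $o_1$ to the point with inverted coordinate $X^k$. The fan with center $o_0$ and rim $j_0,j_1,o_1,j_{2n-1},j_{2n}$ is then mapped positively. By Lemma \ref{inversion}, these maps form a conformal family, with unchanged factors at the old vertices. As $R\to\infty$, we have $\phi_k(o_1)\to\phi_k(o_0)$ and
$$
e^{(u^k_{o_1}-u^k_{o_0})/2}=|X^1|/|X^k|\to1 .
$$

Now use the coordinate (\ref{w}) centered at $o_1$. In it, $j_1$ and $j_{2n-1}$ are at points $A'$ and $B'$ which tend to $A$ and $B$. Translate $w^k_1,\dots,w^k_{n-1}$ by $A'-A$, and translate $w^k_{n+1},\dots,w^k_{2n-1}$ by $B'-B$. By (ii), a small move of $w^k_n$ restores its distances to its two neighbors.

We obtain a polygon from $A'$ to $B'$ with the original side lengths. Take it as the inverted rim of a fan with center $o_1$. By Lemma \ref{inversion}, this gives a conformal family, and its factors at $o_1,j_1,j_{2n-1}$ are those already chosen. Positivity, (i) and (ii) are open conditions, so they hold for large $R$. Apply the induction hypothesis to this fan.
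\end{proof}

\subsection{Proof of Proposition \ref{extension}}
Given a conformal family of starlike embeddings of a disk, we attach a \emph{collar} as follows.

First attach a triangle with a new vertex $c_e$ to each boundary edge $e=ij$. Let $\phi_k(c_e)$ be a point in the sector of $e$ outside $S(\rho_{\phi_k})$. The family remains conformal if and only if
$$
e^{(u^k_j-u^k_i)/2}\,\frac{|\phi_k(c_e)-\phi_k(i)|}{|\phi_k(c_e)-\phi_k(j)|}
$$
is independent of $k$. The point $\phi_1(c_e)$ can be chosen freely. For $k\ge2$, the condition then defines a circle or line that crosses $\phi_k(e)$ orthogonally at an interior point. We always take $\phi_k(c_e)$ on it, as close to this crossing as needed.

Next let $i$ be an old boundary vertex, preceded by the edge $e_-$ and followed by $e_+$. Attach a fan with center $i$ whose rim runs from $c_{e_-}$ to $c_{e_+}$. For each $k$ we use the coordinate $w$ of Section 4.1 at $p=\phi_k(i)$. The ends of the rim have coordinates $C^k_\pm$ with $\im C^k_-<0<\im C^k_+$.

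Suppose that the inverted rims have side lengths independent of $k$, and that from each rim vertex to the next both $\alpha$ and $\beta$ increase by an amount in $(0,\pi)$. Then, by Lemma \ref{inversion}, the extended maps form a conformal family of starlike embeddings. The old disk lies in the interior of the new one.

\medskip
\noindent\emph{Step 1: a collar that removes sharp corners.}
Choose $\phi_1(c_e)$ close to the midpoint of $\phi_1(e)$. For large $R$, take as inverted rim at $i$ the four points $C_-^k,M_-^k,M_+^k,C_+^k$, where
$$
M^k_\pm=C^k_\pm+R^2e^{\pm\I t_k}
$$
and $t_k\in(0,\pi/2)$ is chosen so that $|M^k_+-M^k_-|=R$. The side lengths are $R^2,R,R^2$ for every $k$, and
$$
M^k_\pm=R^2\pm\tfrac12\I R+O(1).
$$
So in the $z$-plane the two new points lie on opposite sides of the ray through $p$. As $R\to\infty$, they tend to $p$, and the edge between them becomes perpendicular to the ray. The conditions on $\alpha$ and $\beta$ therefore hold for large $R$.

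The exterior angles of the new boundary at these two points tend to $\pi/2+|\arg C^k_\pm|$. The exterior angle at $c_e$ is close to $\pi$. Thus we can arrange that all boundary angles lie in $(\pi/2,3\pi/2)$, for every $k$, while each $\rho_{\phi_k}$ changes arbitrarily little.

\medskip
\noindent\emph{Step 2: a collar that advances $\phi_1$.}
Assume that all boundary angles lie in $(\pi/2,3\pi/2)$. Choose the points $\phi_1(c_e)$ freely. For each boundary vertex $i$, choose any point $q_i=t\phi_1(i)$ with $t>1$. Let $P$ be the closed polygon that passes alternately through the points $q_i$ and $\phi_1(c_e)$. We construct a collar whose outer boundary is arbitrarily close to $P$ under $\phi_1$, and arbitrarily close to the old boundary under $\phi_k$ for $k\ge2$.

Fix $i$. For $k=1$, let $a>0$ be the coordinate of $q_i$, and let $U$ be a small disk about $a$. Pick $B^1\in U$ with $\im B^1>0$, and put $A^1=\overline{B^1}$. Since $\alpha(a)=\beta(a)=0$, the conditions on $\alpha$ and $\beta$ hold for the step from $C^1_-$ to $A^1$ and for the step from $B^1$ to $C^1_+$.

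For $k\ge2$, let $A^k$ be obtained from $C^k_-$ by moving the distance $|A^1-C^1_-|$ in a direction slightly greater than $\arg C_-^k$. This segment is good by (\ref{good}). Define $B^k$ from $C^k_+$ in the mirror-symmetric way, using the distance $|B^1-C^1_+|$. Since the points $\phi_k(c_e)$ are close to the edges, we can ensure that
$$
\pi/2<\arg B^k-\arg A^k<3\pi/2 .
$$

Apply Lemma \ref{far} for $k=1$ and Lemma \ref{near} for $k\ge2$, with one common large $L$. We get balanced paths $\gamma_k:[0,L]\to\C$ from $A^k$ to $B^k$. Choose a fine partition $0=t_1<\dots<t_{2n-1}=L$ that is symmetric about $L/2$ and contains the parameters of all corners of all the $\gamma_k$. Take
$$
C_-^k,\ \gamma_k(t_1),\ \dots,\ \gamma_k(t_{2n-1}),\ C_+^k
$$
as the inverted rim. Its side lengths do not depend on $k$, and the conditions on $\alpha$ and $\beta$ hold.

Take $U$ and the neighborhoods $\mathcal U$ small. Then in the $z$-plane the rim for $k=1$ is close to the two sides of $P$ at $q_i$. For $k\ge2$ it is close to the two edges from $\phi_k(i)$ to $\phi_k(c_{e_\pm})$.

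Finally, the hypotheses of Lemma \ref{split} hold, so we may replace each fan by its splitting. The maps stay positive and the boundary moves arbitrarily little. So they are still starlike embeddings.

\medskip
\noindent\emph{Step 3: conclusion.}
Call Step 1 followed by Step 2 a \emph{round}. The functions $\rho_{\phi_k}$ increase under extension. So for (a) it suffices to achieve $\rho_{\phi_1}>g_1$ in finitely many rounds while keeping $\rho_{\phi_k}<G_k$ for all $k$. We can then repeat the process with each of the other maps in the role of $\phi_1$.

Fix a continuous $g$ with $\max(g_1,\rho_{\phi_1})<g<G_1$. Let $\delta$ be the largest angle subtended at $0$ by a boundary edge under $\phi_1$. Step 1 does not increase $\delta$ if $R$ is large. In Step 2, putting $\phi_1(c_e)$ on the bisector of the sector of $e$ lets us multiply $\delta$ by a factor at most $2/3$. So by rounds in which $q_i$ and $\phi_1(c_e)$ are close to the current boundary, we can make $\delta$ as small as we like, keeping $\rho_{\phi_1}<g$ and $\rho_{\phi_k}<G_k$.

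Now do one more round, with all $q_i$ and $\phi_1(c_e)$ of Step 2 on the curve $\partial S(g)$. If $\delta$ is small, the new $\rho_{\phi_1}$ is uniformly close to $g$. This proves (a).

In Step 1, each old boundary vertex gains four edges, and each new vertex has degree at most $4$. In Step 2, each old boundary vertex gains five edges, each new boundary vertex has degree at most $4$, and each new interior vertex has degree at most $6$. This proves (b).

In either step, let $i$ be an endpoint of $e$, and let $j$ be the neighbor of $c_e$ on the rim at $i$. For every $k$, both $c_e$ and $j$ are mapped into the sector of $e$, and $c_ej$ is a new boundary edge. Concatenating such paths $i,c_e,j$ through the successive collars proves (c). \qed

\section{Thin Triangles and the Proof of Theorem \ref{liouville}}\label{thin}

On a nearly degenerate triangle, the energy does not control the oscillation of $v$. We show that when this control fails, $e^{-v/2}$ is almost affine along the triangle. If this happens all around a vertex, then $v$ oscillates more, in a suitable scale, at a neighboring vertex. Since $v$ is bounded, this cannot continue indefinitely.

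\subsection{A Dichotomy for One Triangle}
We keep the notation of (\ref{energy}). Put $y_i=e^{-v_i/2}$ and $\osc y=\max|y_i-y_j|$. The \emph{slope} of the side $ij$ is $|y_i-y_j|$ divided by the length of this side in $\triangle$.

\begin{lemma}\label{dichotomy}
Given $\lambda,M,\eta>0$, there is $c>0$ with the following property. If $\triangle$ and $\triangle'$ both have side ratios at most $\lambda$ and $|v|_\infty\le M$, then at least one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $\mathcal E\ge c\,(\osc y)^2$.
\item $\triangle$ has an angle greater than $\pi-\eta$, and each slope is at most $1+\eta$ times any other.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs violating (B), with $\osc y>0$ and $\mathcal E=o((\osc y)^2)$. In particular $\mathcal E\to0$. Let $a_i$ be the side of $\triangle$ opposite to the vertex $i$, normalized so that the perimeter is $1$. The sides of $\triangle'$ are proportional to $a_iy_i$. Passing to a subsequence, the $a_i$ and $y_i$ have positive limits, so all the angles converge. Put $\delta=\max|\theta_i'-\theta_i|$.

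Suppose $\vartheta+\vartheta'$ has a positive limit. By Lemma \ref{positive}, $\delta=O(\sqrt{\mathcal E})$, so both triangles tend to the same nondegenerate shape. The law of sines then gives $\osc y=O(\delta)=O(\sqrt{\mathcal E})$, a contradiction.

So both limits are degenerate triangles with positive sides, and each has an angle $\pi$. Say $\theta_1\to\pi$. If $\theta_2'\to\pi$, then in the limit $a_1>a_2$ and $a_2y_2>a_1y_1$. Hence $\mathcal E\to\pi\lim(v_1-v_2)>0$, which is impossible. The same applies to $\theta'_3$. Therefore $\theta_1'\to\pi$.

Consider
$$
q=\frac{a_2+a_3}{a_1}=\frac{\cos\frac12(\theta_2-\theta_3)}{\cos\frac12(\theta_2+\theta_3)},
\qquad q'=\frac{a_2y_2+a_3y_3}{a_1y_1}.
$$
As a function of $(\theta_2,\theta_3)$, $q$ is smooth near the origin and has a critical point there. The number $q'$ is the value of the same function at $(\theta_2',\theta_3')$. The bound on the side ratios gives $\theta_2,\theta_3=O(\vartheta)$ and $\theta_2',\theta_3'=O(\vartheta')$. By Lemma \ref{positive},
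$$
|q'-q|=O\big((\vartheta+\vartheta')\delta\big)=O(\sqrt{\mathcal E})=o(\osc y).
$$
Consequently
$$
a_2(y_2-y_1)+a_3(y_3-y_1)=a_1y_1(q'-q)=o(\osc y).
$$
With $\sigma=(y_2-y_1)/a_3$, this gives
$$
\frac{y_1-y_3}{a_2}=\sigma+o(\osc y),\qquad \frac{y_2-y_3}{a_1}=q\sigma+o(\osc y).
$$
It follows that $\osc y=O(|\sigma|)$. Since $q\to1$, the ratios of the three slopes tend to $1$. So (B) eventually holds, a contradiction.
\end{proof}

\subsection{Controlling the Gradient by the Energy}
Let $L=u*l$ and $L'=v*L$ be as in Theorem \ref{liouville}, and let $h$ be the bounded rotation function. From now on $C$ denotes constants that depend only on $l$, $|v|_\infty$ and $|h|_\infty$. Write $\mathcal E_f\ge0$ for the energy of the pair $L,L'$ on the face $f$. Put $z_i=\phi(i)$, $y=e^{-v/2}$, and
$$
\mathcal E_i=\sum_{f\ni i}\mathcal E_f,\qquad
Q_i=e^{u_i}\max_{j:ij\in E}\frac{|y_i-y_j|}{L_{ij}}.
$$
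By Lemma \ref{ratio}, $L_{ij}$ is comparable to $e^{u_i}$. So $Q_i$ is comparable to $\max_{j:ij\in E}|v_i-v_j|$, and $Q$ is bounded.

\begin{lemma}\label{gradient}
There is $\gamma>0$ such that for all $i\in V$,
$$
Q_i^2\le C\sum_{j\in V}e^{-2\gamma|z_i-z_j|}\,\mathcal E_j .
$$
\end{lemma}

\begin{proof}
Let $d$ be the maximal degree of $T$. By periodicity, there is $\mu>1$ such that $l_{ij}+l_{ik}\ge\mu\,l_{jk}$ for every labeling of every triangle. Choose $0<\eta<\pi/d$ so small that
$$
\kappa=\frac{(1+\eta)^d}{\mu^2\cos^2(\eta/2)}<1 .
$$
By Lemma \ref{ratio}, we can apply Lemma \ref{dichotomy} to every face with this $\eta$ and one constant $c$.

Suppose some face at $i$ satisfies (A). Starting from any edge at $i$, turn around $i$ until the first such face is reached. Each face crossed on the way satisfies (B), so it changes the slope by a factor at most $1+\eta$. Hence
\begin{equation}\label{stop}
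Q_i^2\le C\mathcal E_i .
\end{equation}

Otherwise all faces at $i$ satisfy (B). The angles at $i$ add up to $2\pi$, so they are not all less than $\eta$. Thus $\theta^i_{jk}(L)>\pi-\eta$ for some face $\triangle ijk$, which we label so that $u_j\ge u_k$. In this face $L_{jk}\ge\cos(\eta/2)(L_{ij}+L_{ik})$. Dividing by $e^{(u_j+u_k)/2}$, we get
$$
l_{jk}\ge\cos(\eta/2)\big(e^{(u_i-u_k)/2}l_{ij}+e^{(u_i-u_j)/2}l_{ik}\big)
\ge\mu\cos(\eta/2)\,e^{(u_i-u_j)/2}\,l_{jk}.
$$
Every slope at $i$ is at most $(1+\eta)^d$ times the slope of $ij$. Therefore
\begin{equation}\label{move}
Q_i\le(1+\eta)^de^{u_i-u_j}Q_j\le\kappa\,Q_j .
\end{equation}

Now start at a vertex $i$ with $Q_i>0$, and keep moving to a neighbor as in (\ref{move}) while the second case applies. Since $Q$ is bounded, the process stops after some number $n\ge0$ of steps, at a vertex $j$ satisfying (\ref{stop}). Then $Q_i^2\le C\kappa^{2n}\mathcal E_j$ and $|z_i-z_j|\le n|l|_\infty$. So we can take $\gamma=\log(1/\kappa)/|l|_\infty$.
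\end{proof}

\subsection{Proof of the Discrete Liouville Theorem}
By (\ref{energy}) and (\ref{rotation}), for a positively oriented face $f=\triangle ijk$,
\begin{equation}\label{stokes}
\mathcal E_f=h_{ij}(v_i-v_j)+h_{jk}(v_j-v_k)+h_{ki}(v_k-v_i).
\end{equation}
For $R\ge\max(1,1/\gamma)$, put $\chi_i=e^{-|z_i|/R}$. Let $\chi_f$ be the mean of $\chi$ over the vertices of $f$, and define
$$
W(R)=\sum_{f\in F}\chi_f\mathcal E_f .
$$
We have $\sum_i\chi_i\le CR^2$, and $\mathcal E_f$ is bounded, so $W(R)$ is finite.

An edge $ij$ enters (\ref{stokes}) with opposite signs for its two faces $f,f'$, and $|\chi_f-\chi_{f'}|\le C\chi_i/R$. Since $h$ is bounded,
\begin{equation}\label{parts}
W(R)\le\frac CR\sum_i\chi_iQ_i\le C\Big(\sum_i\chi_iQ_i^2\Big)^{1/2}.
\end{equation}
On the other hand, $\chi_i\le\chi_je^{\gamma|z_i-z_j|}$. So Lemma \ref{gradient} gives
\begin{equation}\label{coercive}
\sum_i\chi_iQ_i^2\le C\sum_j\chi_j\mathcal E_j\sum_ie^{-\gamma|z_i-z_j|}\le CW(R).
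\end{equation}
Together these show that $W(R)\le C$. Letting $R\to\infty$ in (\ref{coercive}), we get $\sum_iQ_i^2<\infty$.

Now let $V_0\subset V$ be finite. Apply the Cauchy--Schwarz inequality in (\ref{parts}) only to the terms outside $V_0$. With (\ref{coercive}), this gives
$$
\sum_i\chi_iQ_i^2\le\frac CR\sum_{i\in V_0}Q_i+C\Big(\sum_{i\notin V_0}Q_i^2\Big)^{1/2}.
$$
Let $R\to\infty$, and then let $V_0$ exhaust $V$. We conclude that $Q=0$, so $v$ is constant. \qed

\appendix

\section{Proof of Lemma \ref{positive}}

Put $\delta_i=\theta_i'-\theta_i$ and $c_i(t)=\cot(\theta_i+t\delta_i)$ for $t\in[0,1]$. By the law of sines, $v_i+2\log(\sin\theta_i'/\sin\theta_i)$ is independent of $i$. Since $\delta_1+\delta_2+\delta_3=0$,
$$
\mathcal E=2\sum_i\delta_i\log\frac{\sin\theta_i'}{\sin\theta_i}
=2\int_0^1\sum_ic_i(t)\delta_i^2\,dt .
$$
The angles $\theta_i+t\delta_i$ add up to $\pi$, so $c_1c_2+c_2c_3+c_3c_1=1$. Therefore
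$$
(c_1+c_2)\sum_ic_i\delta_i^2=(c_1\delta_1-c_2\delta_2)^2+\delta_3^2\ge\delta_3^2 .
$$
Each of these angles is at least $(1-t)\vartheta+t\vartheta'$, and $\cot x\le1/x$ on $(0,\pi)$. Hence
$$
0<c_1+c_2\le\frac{2}{(1-t)\vartheta+t\vartheta'}.
$$
Integrating gives $\mathcal E\ge\frac12(\vartheta+\vartheta')\delta_3^2$. The same holds for $\delta_1$ and $\delta_2$ by symmetry. \qed

\begin{thebibliography}{GLSW18}

\bibitem[BPS15]{BPS}
A.~I. Bobenko, U.~Pinkall, and B.~A. Springborn.
Discrete conformal maps and ideal hyperbolic polyhedra.
\emph{Geom. Topol.}, 19:2155--2215, 2015.

\bibitem[DGM22]{DGM}
S.~Dai, H.~Ge, and S.~Ma.
Rigidity of the hexagonal Delaunay triangulated plane.
\emph{Peking Math. J.}, 5:1--20, 2022.

\bibitem[DW24]{DW}
S.~Dai and T.~Wu.
Rigidity of the Delaunay triangulations of the plane.
\emph{Adv. Math.}, 2024. arXiv:2305.02609.

\bibitem[GLSW18]{GLSW}
X.~Gu, F.~Luo, J.~Sun, and T.~Wu.
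A discrete uniformization theorem for polyhedral surfaces.
\emph{J. Differential Geom.}, 109:223--256, 2018.

\bibitem[He99]{He}
Z.-X. He.
Rigidity of infinite disk patterns.
\emph{Ann. of Math.}, 149:1--33, 1999.

\bibitem[HZ24]{HZ}
B.~Hua and P.~Zhou.
The rigidity of Doyle circle packings on the infinite hexagonal triangulation.
arXiv:2404.11258.

\bibitem[LLR26]{LLR}
F.~Luo, Y.~Luo, and Z.~Rao.
A rigidity theorem for convex sets in hyperbolic 3-space.
arXiv:2602.23558.

\bibitem[LLRZ26]{LLRZ}
F.~Luo, Y.~Luo, Z.~Rao, and X.~Zhao.
Discrete uniformization of polyhedral surfaces.
arXiv:2608.22491.

\bibitem[LSW22]{LSW}
F.~Luo, J.~Sun, and T.~Wu.
Discrete conformal geometry of polyhedral surfaces and its convergence.
\emph{Geom. Topol.}, 26:937--987, 2022.

\bibitem[Luo04]{Luo}
F.~Luo.
Combinatorial Yamabe flow on surfaces.
\emph{Commun. Contemp. Math.}, 6:765--780, 2004.

\bibitem[Nas54]{Nash}
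J.~Nash.
$C^1$ isometric imbeddings.
\emph{Ann. of Math.}, 60:383--396, 1954.

\bibitem[Riv94]{Rivin}
I.~Rivin.
Euclidean structures on simplicial surfaces and hyperbolic volume.
\emph{Ann. of Math.}, 139:553--580, 1994.

\bibitem[RS87]{RS}
B.~Rodin and D.~Sullivan.
The convergence of circle packings to the Riemann mapping.
\emph{J. Differential Geom.}, 26:349--360, 1987.

\bibitem[Sch91]{Sch}
O.~Schramm.
Rigidity of infinite (circle) packings.
\emph{J. Amer. Math. Soc.}, 4:127--149, 1991.

\bibitem[WGS15]{WGS}
T.~Wu, X.~Gu, and J.~Sun.
Rigidity of infinite hexagonal triangulation of the plane.
\emph{Trans. Amer. Math. Soc.}, 367:6539--6555, 2015. arXiv:1306.3630.

\bibitem[Wu22]{Wu}
T.~Wu.
Rigidity of acute triangulations of the plane.
arXiv:2208.00580.

\bibitem[Zha26]{Zhao}
X.~Zhao.
Rigidity theorems for the Weyl problem of convex surfaces in hyperbolic 3-space.
arXiv:2606.15402.

\end{thebibliography}

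\end{document}
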